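# Spontaneous Majorana Vortices in Trapped Topological Fulde-Ferrell Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulde-Ferrell (FF) superfluids of a spin-orbit coupled Fermi gas can be topological, so that a vortex, if one is supplied, binds a Majorana fermion. Here we prove that in two dimensions a trapped gas supplies the vortices itself. The pair momentum $\mathbf Q$ depends on the local chemical potential and therefore acquires a curl in a smooth trap. We study the zero temperature mean-field energy of the lattice model, with uniform Zeeman fields, no rotation, and no ansatz for the order parameter. In a trap of size $L\to\infty$, every ground state has mean vorticity $\nabla\times\mathbf Q/2\pi$. It also has at least $(L/2\pi)\int|\nabla\times\mathbf Q|\,d^2X-o(L)$ spatially separated Majorana modes, where $X$ is the position in units of $L$. Their energies vanish faster than any power of $1/L$. This holds wherever the uniform gas has a gapped, nondegenerate topological FF ground state. We verify that condition, and that $\mathbf Q$ varies with the chemical potential, for weak attraction and small in-plane fields.

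## 1. Introduction

In an FF superfluid the Cooper pairs condense at a nonzero momentum $\mathbf Q$ [1]. Spin-orbit (SO) coupling and an in-plane Zeeman field favor such a state by making the Fermi surface asymmetric. With an additional out-of-plane field the state can become topological [2–5]. These findings are reviewed by Xu and Zhang [6]. Their central message in low dimensions is that an FF superfluid can accommodate Majorana fermions at edges and vortices, as a chiral $p$-wave superfluid does [7].

Atomic gases are trapped, whereas the phase diagrams in Ref. [6] describe uniform systems. In a one-dimensional trap, Bogoliubov-de Gennes (BdG) calculations find a plane wave near the center and Majorana modes at the two ends [8]. Calculations for a small two-dimensional (2D) trap find FF-like phase textures without nodes of the order parameter [9].

It is known in other settings that a position dependent preferred momentum acts as a vector potential. It produces vortices in Bose gases with a detuning gradient [10], and it can be made density dependent [11]. In SO coupled superconductors, spontaneous vortices have been predicted near magnetic islands and inclusions [12–14], including vortices with Majorana modes [13]. A spontaneous vortex-antivortex lattice with Majorana modes has also been proposed for rhombohedral graphene [15]. Rigorous work on BCS theory has treated the Ginzburg-Landau limit [16] and the translation invariance of minimizers [17].

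In this paper we show that a large trapped topological FF superfluid *must* contain bulk Majorana fermions, and we bound their number from below by the total unsigned flux of $\mathbf Q$. Only a scalar trap is needed, and the proof applies to the global minimizers of the microscopic BdG energy. In Sec. 2 we describe the mechanism. In Sec. 3 we state the results, prove them, and apply them to a harmonic trap.

## 2. Single Particle Picture and Vortex Mechanism

We use the square lattice model of Ref. [6], with unit lattice constant:

$$H_s(\mathbf k)=\xi_{\mathbf k}+\alpha(\sin k_x\,\sigma_y-\sin k_y\,\sigma_x)+h_x\sigma_x+h_z\sigma_z, \tag{1}$$

where $\xi_{\mathbf k}=-2t(\cos k_x+\cos k_y)-\mu$ and $t,h_z>0$. At $h_x=0$ the helical branches are $\xi_\pm=\xi\pm\varepsilon$, with $\varepsilon^2=h_z^2+\alpha^2(\sin^2k_x+\sin^2k_y)$. The lower branch has velocity $v_\nu=\sin k_\nu\,(2t-\alpha^2\cos k_\nu/\varepsilon)$. In the window

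$$0<\alpha^2<2th_z,\qquad -4t-h_z<\mu<-\max(4t,h_z), \tag{2}$$

the Fermi surface is a single closed analytic curve around $\mathbf k=0$, on which $\mathbf v\ne0$ and $\varepsilon>h_z$.

A small $h_x$ shifts $\xi_-$ by $\alpha h_x\sin k_y/\varepsilon$, and the pairs follow the displaced Fermi surface. We show in Sec. 3.5 that at weak attraction

$$\left.\frac{\partial Q_y}{\partial h_x}\right|_{h_x=0}\longrightarrow-\left\langle\frac{2\alpha}{2t\varepsilon-\alpha^2\cos k_y}\right\rangle, \tag{3}$$

where the average is over the Fermi surface with weight $v_y^2/|\mathbf v|$.

The right side depends on $\mu$. In a trap the preferred phase gradient $Q_y\mathbf e_y$ therefore has the curl $\partial_xQ_y$, and no smooth phase can follow it. The mismatch costs an energy of order $L^2$, while of order $L$ vortices remove it at a cost of order $L\ln L$. This estimate only motivates the result. A proof must control all other order parameters, and it must exclude vortices of even winding, which carry no protected Majorana mode.

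## 3. Majorana Vortices in Trapped SO Coupled Fermi Gases

### 3.1 Model and Results

The trap enters through the local chemical potential $\mu(X)$, where $X=j/L$ and $j$ labels the sites. For on-site attraction $U$, the BdG Hamiltonian and the zero temperature thermodynamic potential are, up to a constant,

$$H_B=\begin{pmatrix}H_s&\Delta\\ \Delta^*&-\sigma_yH_s^*\sigma_y\end{pmatrix},\qquad \Omega[\Delta]=\sum_j\frac{|\Delta_j|^2}{U}-\frac14\operatorname{Tr}|H_B|. \tag{4}$$

The particle-hole symmetry is denoted by $\Xi$, with $\Xi^2=1$. A ground state is a minimizer of $\Omega$ over all complex $\Delta_j$. It obeys $|\Delta_j|=U|\langle c_{j\downarrow}c_{j\uparrow}\rangle|\le U$. Removing one bond changes $\Omega$ by $O(1)$. Throughout, $\|\cdot\|$ is the $\ell^2$ norm of a field, and $c,C$ are positive constants independent of the system size.

We describe an order parameter by its deviation $\eta_j=(u_j,a_{jx},a_{jy})$ from an FF state $(\Delta_0,\mathbf Q)$:

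$$\Delta_j=(\Delta_0+u_j)e^{i\theta_j},\qquad \theta_{j+\mathbf e_\nu}-\theta_j=Q_\nu+a_{j\nu}\pmod{2\pi}. \tag{5}$$

Unless stated otherwise we use the reduced form, with $\Delta_0+u_j=|\Delta_j|$ and $a_{j\nu}\in(-\pi,\pi]$.

Let $e(\Delta_0,\mathbf Q)$ be the energy per site of a plane wave in the uniform gas. We call $(\mu,h_x)$ *stable* if there is a plane wave with $0<\Delta_0<U$ and quasiparticle gap $E_g>0$ such that

$$\Omega[\Delta]\ge N^2e(\Delta_0,\mathbf Q)+c\|\eta\|^2-CN \tag{6}$$

on every uniform $N\times N$ square, for all $|\Delta_j|\le U$. This expresses that the FF state is a nondegenerate ground state. We call it *topological* if its Chern number is odd.

Inserting plane waves in Eq. (6) shows that $(\Delta_0,\mathbf Q)$ is unique and that the $3\times3$ Hessian $e''$ is positive definite. The state therefore continues analytically to gapped stationary points at nearby $(\mu,h_x)$. We show in Sec. 3.2.2 that these are also stable.

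Now let $\mathcal A$ be a bounded open region of the $X$ plane in which $\mu(X)$ is smooth and $(\mu(X),h_x)$ is stable and topological. The potential outside $\mathcal A$ is arbitrary. We use the local values of $\Delta_0$ and $\mathbf Q$ in Eq. (5). The circulation of $\mathbf Q+\mathbf a$ around a plaquette $p$ is $2\pi n_p$, where the integer $n_p$ is its winding number.

**Result I.** *As $L\to\infty$, every ground state has the following properties. On each compact part of $\mathcal A$,*

$$\|\eta\|^2\le CL\ln L. \tag{7}$$

*For each smooth $F$ with compact support in $\mathcal A$,*

$$\sum_pn_pF(p/L)=\frac L{2\pi}\int F\,\nabla\times\mathbf Q\;d^2X+O(\sqrt{L\ln L}). \tag{8}$$

*There are $N_M$ normalized states $\psi=\Xi\psi$ with $\|H_B\psi\|\le\exp(-L^{1/10})$, each bound to its own vortex of odd winding, where*

$$\liminf_{L\to\infty}\frac{N_M}{L}\ \ge\ \frac1{2\pi}\int_{\mathcal A}|\nabla\times\mathbf Q|\,d^2X. \tag{9}$$

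*Their supports are disjoint and have diameter at most $L^{1/8}$. Moreover, $H_B$ has at least $N_M$ eigenvalues with $|E|\le\exp(-L^{1/10})$.*

The second result shows that the hypothesis is met and that the bound is positive.

**Result II.** *Let $I$ be a compact interval of chemical potentials in the window (2). For every sufficiently small $U$ there is an $h_0>0$ such that, for $0<|h_x|<h_0$, all $\mu\in I$ are stable and topological. Furthermore, $\mathbf Q=Q_y\mathbf e_y$, and $dQ_y/d\mu$ vanishes at only finitely many points of $I$.*

### 3.2 Energy of a Nonuniform FF Superfluid

#### 3.2.1 Local expansion

Let $B$ be a square of side proportional to $L$, with the bonds leaving it removed. A *background* on $B$ is a smooth family of parameters with gapped stationary points $(\Delta_0,\mathbf Q)$. Let $e_j$ be its energy density at site $j$, and put $W(\eta)=\Omega_B-\sum_je_j$. In this subsection $\eta$ may be any uniformly bounded solution of Eq. (5).

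We claim that

$$W(\eta)=W_2(\eta)+\mathcal R(\eta),\qquad |\mathcal R(\eta)|\le C\|\eta\|^2+CL. \tag{10}$$

Here $W_2=\sum_{jl}\eta_j\cdot w_{jl}\eta_l$ has a symmetric, exponentially decaying kernel that depends continuously on the background. Away from the boundary, $\sum_lw_{jl}=e_j''/2+O(1/L)$.

We also claim that for each $\delta>0$ there is a $\kappa>0$ such that, for two backgrounds differing by less than $\kappa$,

$$|\mathcal R(\eta)-\mathcal R'(\eta')|\le\delta(\|\eta\|^2+\|\eta'\|^2)+C_\delta\big(L+\#\{j:|\eta_j-\eta_j'|>\kappa\}\big). \tag{11}$$

To prove this, remove the phase of $\Delta$ by the rotation $e^{-i\theta_j\tau_z/2}$. Each hopping term acquires a Peierls phase $(Q_\nu+a_{j\nu})/2$ and a sign. The product of the signs around $p$ is $(-1)^{n_p}$.

Call a site *bad* if $|\eta_j|>\kappa_0$, where $\kappa_0$ is a small fixed number. A plaquette without a bad corner has $n_p=0$. Let $\ell$ be the distance from $j$ to the nearest bad or boundary site, capped at $\ln^2L$. Within this distance the signs can be gauged away. There $H_B$ agrees with an operator $H^\sharp$ on $\mathbb Z^2$ that differs by less than $E_g/2$ from the uniform FF Hamiltonian of site $j$.

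By the Combes-Thomas estimate [18], the kernel of $(H^\sharp-i\omega)^{-1}$ decays exponentially, uniformly in real $\omega$. Cutting off its $j$th column at distance $\ell$ gives an approximate column of $(H_B-i\omega)^{-1}$, with residual $Ce^{-c\ell}/(1+\omega^2)$ for $\ell\ge3$. The diagonal elements of the two resolvents differ by at most this residual divided by $\omega$. From

$$|E|=\frac2\pi\int_0^\infty\big[1-\omega\operatorname{Im}(E-i\omega)^{-1}\big]\,d\omega,$$

the local energy $\Omega_j=|\Delta_j|^2/U-\frac14\operatorname{tr}|H_B|_{jj}$ can thus be computed with $H^\sharp$, up to $Ce^{-c\ell}$. For $\ell<3$ this bound is trivial.

The local energy of the gapped operator $H^\sharp$ is analytic in $\eta$, with exponentially decaying derivatives. Let $\mathcal R_j$ be $\Omega_j$ minus its second order Taylor polynomial about the uniform FF state of site $j$. Then

$$|\mathcal R_j|\le C\sum_le^{-c|j-l|}|\eta_l|^3+b_j,\qquad b_j=\frac CL+Ce^{-c\operatorname{dist}(j,\partial B)}. \tag{12}$$

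The error $e^{-c\ell}$ is absorbed by $b_j$ or by the term of the nearest bad site, and $\sum_jb_j=O(L)$.

When the linear Taylor terms are summed over $j$, the coefficient of $\eta_l$ is the gradient of $e$ at $l$ plus $O(b_l)$. That gradient vanishes, so the sum is $O(L)$. The quadratic terms sum to $W_2$. This proves Eq. (10).

For Eq. (11), put $y_j=\sum_le^{-c|j-l|/2}(|\eta_l|^2+|\eta'_l|^2)$, so that $\sum_jy_j\le C(\|\eta\|^2+\|\eta'\|^2)$. There are three kinds of sites.

- Sites within distance $1/\kappa$ of the boundary, or of a site with $|\eta-\eta'|>\kappa$, give the last term in Eq. (11), since $\mathcal R_j$ is bounded.
- If $y_j\le\delta^2$, Eq. (12) bounds both remainders by $C\delta y_j+b_j$.
- At every other site, the two configurations have the same winding numbers and nearly the same parameters within distance $1/\kappa$. Approximate $|E|$ uniformly by a polynomial, whose diagonal elements depend only on a finite neighborhood. For small $\kappa$ this gives $|\mathcal R_j-\mathcal R'_j|\le\delta^3\le\delta y_j$.

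Summing over $j$ and renaming $\delta$ proves Eq. (11).

#### 3.2.2 Ground state energy and vorticity

Suppose the background on $B$ is sufficiently close to a stable point with FF state $(\Delta_*,\mathbf Q_*)$. Choose any phase field $\theta^0$, and let $\zeta$ be the deviation of the trial state $\Delta_0e^{i\theta^0}$.

Given $\Delta$ with $|\Delta_j|\le U$, define a configuration of the uniform system with phase $\theta_j-\theta_j^0+\mathbf Q_*\cdot j$. Its amplitude is the image of $|\Delta_j|$ under the piecewise linear map of $[0,U]$ onto itself that sends $\Delta_0$ to $\Delta_*$. It is described by $\eta'=\eta-\zeta$, apart from a small relative change of $u$.

By Eqs. (10) and (11), the excess energies of the two configurations differ by at most $\delta\|\eta\|^2+C_\delta(\|\zeta\|^2+L)$. The reduced form of $\eta'$ has norm at least $\|\eta\|/2-\|\zeta\|$, by the triangle inequality on the circle. Applying Eq. (6) and taking $\delta$ small, we obtain

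$$W(\eta)\ge c\|\eta\|^2-C\|\zeta\|^2-CL. \tag{13}$$

For a uniform background we can take $\zeta=0$. Hence the set of stable parameters is open.

In a trap, let $2\pi\bar n_p=O(1/L)$ be the circulation of $\mathbf Q$ around $p$. Choose independent random integers $n_p^0\in\{0,\operatorname{sgn}\bar n_p\}$ with mean $\bar n_p$. Let $G$ be the Dirichlet Green function on the plaquettes of $B$, and let $\zeta$ be the rotated gradient of $2\pi G(n^0-\bar n)$.

Then $\mathbf Q+\zeta$ has circulations $2\pi n^0_p$, so it is a phase gradient modulo $2\pi$. Since $G_{pp}\le C\ln L$, the mean of $\|\zeta\|^2$ is at most $4\pi^2\sum_p|\bar n_p|G_{pp}\le CL\ln L$. Some choice attains this bound, and reduction modulo $2\pi$ only lowers the norm.

A ground state of the whole system minimizes $W$ on $B$ up to $O(L)$, because only $O(L)$ bonds leave $B$. Thus $W(\eta)\le W(\zeta)+CL\le CL\ln L$, and Eq. (13) gives Eq. (7) on $B$. Finitely many such squares cover any compact part of $\mathcal A$.

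Finally, summation by parts bounds $\sum_p(n_p-\bar n_p)F(p/L)$ by $C\|\mathbf a\|$. This proves Eq. (8).

### 3.3 Counting the Vortices

We remain in one small square $B$. By Eq. (7), the number of bad sites and $\sum_p|n_p|$ are $O(L\ln L)$.

Draw a disc of radius $L^{1/9}$ around each bad site, and call each connected component of their union a *core*. A core is an *isolated vortex* if its diameter is at most $L^{1/8}$, its total winding is odd, and each of its holes has even total winding. We show that $B$ contains at least $N_B-o(L)$ isolated vortices, where $N_B=(L/2\pi)\int_{B/L}|\nabla\times\mathbf Q|\,d^2X$.

#### 3.3.1 Winding in mesoscopic discs

Extend $\mathbf a$ to a vector field by taking $a_x$ linear in $y$, and $a_y$ linear in $x$, inside each plaquette. Its curl is $2\pi n(r)+O(1/L)$, where $n(r)=n_p$ on $p$. Set $\mathbf a=0$ outside $B$. Plancherel's theorem and the Bessel integral $\int_0^\infty J_1(x)^2dx/x=1/2$ give

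$$\int_0^\infty\frac{dR}{R^3}\int d^2z\,\Big(\oint_{|r-z|=R}\mathbf a\cdot d\mathbf r\Big)^2\le C\|\mathbf a\|^2\le CL\ln L.$$

Let $V(z)$ be the integral of $n$ over the disc of radius $R$ about $z$, for discs inside $B$. We can then fix $R\in[L^{1/4},L^{1/3}]$ such that

$$\int V^2\,d^2z\le CLR^2,\qquad \int|V|\,d^2z\ge\pi R^2\,[N_B-o(L)]. \tag{14}$$

The second inequality follows by integrating $V$ against a smooth $F$ with $|F|\le1$, using Eq. (8), and optimizing over $F$.

Fix a large number $M$. Call a disc *regular* if $\sum|\eta_j|^2\le M\ln L$ inside it and no bad site lies within $R/\ln^2L$ of its rim. By Eq. (7), the first condition fails for centers in an area at most $CLR^2/M$. The second fails in an area at most $CLR^2/\ln L$.

#### 3.3.2 Grouping of the vortices

We use the ball construction of Sandier and Jerrard [19, 20]. Finitely many disjoint balls of total radius $\varrho_0$ can be covered by disjoint balls of any larger total radius $\varrho$, with the following property. If the final balls lie in the domain of a phase field $\theta$ defined outside the initial ones, then

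$$\frac12\int|\nabla\theta|^2\ge\pi\sum_k|d_k|\ln(\varrho/\varrho_0),$$

where $d_k$ are the windings around the final balls.

In a regular disc, adding a field of size $O(R/L)$ turns $\mathbf a$ into a phase gradient outside the vortex plaquettes. Its energy is at most $CM\ln L$, and $\varrho_0=O(\ln L)$. For each fixed $\gamma\in(0,1/10]$, the vortex plaquettes are therefore covered by balls of total radius at most $L^\gamma$ with

$$\sum_k|d_k|\le CM/\gamma. \tag{15}$$

First take $\gamma=1/10$. The number of balls with $d_k\ne0$ is bounded independently of $L$, and so is the number of distances between their centers. By the pigeonhole principle there is a small $\beta=\beta(M)>0$ and an interval $(s,S]\subset[L^{1/8},L^{1/5}]$, with $S=sL^\beta$, that contains none of these distances. These balls thus form *groups* of diameter at most $s$, separated by more than $S$.

The cores in the disc have total diameter $O(L^{1/9}\ln L)\ll s$. Each group can therefore be surrounded by a circle of radius between $2s$ and $3s$ that meets no core. The winding inside this circle is the total winding $d$ of the group.

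If $d=\pm1$, the circle contains a core of odd winding, and an innermost such core is an isolated vortex. Hence a regular disc in which every group has $|d|\le1$ contains at least $|V(z)|$ isolated vortices.

#### 3.3.3 Instability of higher winding

Suppose that a group has $d\ge2$; the case $d\le-2$ is the same. We show that moving one unit of winding out of it lowers the energy.

Let $K=e_{QQ}-e_{Q\Delta}e_{\Delta Q}/e_{\Delta\Delta}$ be the stiffness tensor at the center of the disc, and let $\rho_s=\sqrt{\det K}$. Let $|r|_*$ and $\arg_*r$ be the length and polar angle of $K^{-1/2}r$, with the length rescaled so that $|r|\le|r|_*\le C|r|$. Define

$$g(r)=\ln_+\frac{S}{2\max(1,|r|_*)},\qquad \phi(z)=\int n(r)\,g(r-z)\,d^2r,$$

where $\ln_+=\max(\ln,0)$.

We first find a point where the potential $\phi$ is large. Apply Eq. (15) again with $\gamma=\beta/4$. Regard the resulting small balls inside the circle as a bounded number of unit charges at their centers. Repeatedly remove the closest pair of opposite charges, until $d$ positive charges remain. Let $z_*$ be the position of one of them.

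Average $\phi$ over the plaquette centers within $L^{\beta/2}$ of $z_*$. The averaged kernel equals $\ln_+[S/\max(|r|,L^{\beta/2})]+O(1)$, and its gradient is at most $C/\max(|r|,L^{\beta/2})$. The contributions to the average are as follows.

- Moving the $O(\ln L)$ vortices inside the circle to the centers of the small balls changes it by $o(1)$.
- Vortices outside the circle and within range lie in neutral balls of radius at most $L^{1/10}$, at distance at least $cL^{1/9}$. They contribute $o(1)$.
- A removed pair $(z_+,z_-)$ satisfies $|z_+-z_-|\le|z_*-z_-|$, and hence $|z_*-z_+|\le2|z_*-z_-|$. It contributes at least $-C$.
- The charge at $z_*$ contributes $\ln S-\frac\beta2\ln L+O(1)$.
- Each of the other $d-1$ remaining charges contributes at least $\ln(S/s)-C=\beta\ln L-C$.

Consequently some plaquette center $z_1$ has

$$\phi(z_1)\ge\ln S+\tfrac\beta2\ln L-O(1). \tag{16}$$

Next average $\phi$ over a disc of radius $S$ centered at distance $3S$ from $z_1$. The gradient of this averaged kernel has bounded $L^2$ norm. By Stokes' theorem the average is $O(\sqrt{\ln L})$, so some plaquette center $z_2$ there has $\phi(z_2)\le O(\sqrt{\ln L})$.

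Add to $\theta$ the phase $\vartheta=\arg_*(r-z_2)-\arg_*(r-z_1)$. Cut it off smoothly between distances $5S$ and $10S$ from $z_1$, where it is single valued. At the same time, add $-e_{\Delta Q}\cdot\nabla\vartheta/e_{\Delta\Delta}$ to $u$, using the lattice gradient. This changes $\eta$ to $\eta+\chi$, where $\|\chi\|^2=O(\ln L)$, $\|\nabla\chi\|=O(1)$, and $|\chi_j|>\kappa$ at only $O(\kappa^{-2})$ sites.

Up to terms of bounded $\ell^2$ norm, $2w\chi$ equals $e''\chi=(0,K\nabla\vartheta)$, and

$$K\nabla\vartheta=\rho_s\,\mathbf e_z\times\nabla\big[g(r-z_1)-g(r-z_2)\big].$$

The errors, which include the difference between lattice and continuum, contribute $O(\sqrt{\ln L})$ when paired with $\eta$ or $\chi$. Integration by parts and Eq. (16) now give

$$\begin{aligned}W_2(\eta+\chi)-W_2(\eta)&=2\pi\rho_s\,[\ln S-\phi(z_1)+\phi(z_2)]+O(\sqrt{\ln L})\\&\le-\pi\rho_s\beta\ln L+O(\sqrt{\ln L}).\end{aligned} \tag{17}$$

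Take a maximal disjoint family of regular discs that contain a group with $|d|\ge2$, and let $m$ be their number. Perform this move in all of them. The cross terms are exponentially small. Minimality, together with Eqs. (11) and (17), gives

$$c\beta\,m\ln L\le C\delta(L+m)\ln L+C_\delta(L+m)$$

for every $\delta>0$. Hence $m=o(L)$, and the centers of all such discs occupy an area at most $4\pi R^2m=o(LR^2)$.

We discard these centers and those of the irregular discs. By Eq. (14) and the Cauchy-Schwarz inequality, this lowers $\int|V|$ by at most $[C/\sqrt M+o(1)]LR^2$. Each remaining disc contains at least $|V(z)|$ isolated vortices, and each vortex is counted for centers in an area at most $\pi R^2$. Letting $L\to\infty$ and then $M\to\infty$ gives at least $N_B-o(L)$ isolated vortices.

Exhausting $\mathcal A$ by finite families of disjoint squares gives the number in Eq. (9).

### 3.4 Majorana Fermions

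We use a theorem of De Nittis and Schulz-Baldes [21]. Inserting one flux quantum into a gapped finite-range Hamiltonian on $\mathbb Z^2$ produces a spectral flow equal, up to sign, to its Chern number. With particle-hole symmetry, the zero crossings at fluxes $\varphi$ and $2\pi-\varphi$ are paired. For odd Chern number, the kernel at flux $\pi$ therefore has odd dimension. This parity survives finite-rank perturbations that respect $\Xi$, because nonzero eigenvalues come in pairs $\pm E$.

Given an isolated vortex, work in the gauge with real pairing. Define $H^\sharp$ on $\mathbb Z^2$ using the actual parameters inside the core and the uniform FF parameters of one of its sites outside. Keep only the $\pi$ fluxes belonging to this core.

Since every hole has even winding, $H^\sharp$ is gauge equivalent to $H_B$ within the core. Since the core has odd winding, $H^\sharp$ is gauge equivalent to a finite-rank perturbation of the uniform Hamiltonian with one $\pi$ flux. It therefore has a normalized zero mode $\psi$, which can be chosen with $\Xi\psi=\psi$.

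On any square patch without bad sites, $H^\sharp$ agrees up to gauge with an operator of gap $E_g/2$. A smooth partition of unity at a large fixed scale then gives $\|H^\sharp\psi'\|\ge(E_g/4)\|\psi'\|$ for all $\psi'$ supported farther than some constant $\ell_0$ from the bad sites of the core.

Apply this to $\psi'_j=e^{c\min(\ell_j,L)}\psi_j$, cut off at $\ell_j\le\ell_0$, where $\ell_j$ is the distance to those sites. The commutator with the weight contributes $O(c)\|\psi'\|$, and the cutoff contributes $O(1)$. For small $c$ it follows that $\|\psi'\|\le C$.

Truncating $\psi$ at $\ell_j=L^{1/9}/2$ and undoing the gauge transformations gives a self-conjugate state with $\|H_B\psi\|\le C\exp(-cL^{1/9})$. For different cores, both these states and their images under $H_B$ have disjoint supports. The same bound thus holds on their span, and the min-max principle for $H_B^2$ gives the eigenvalue count. This completes the proof of Result I.

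### 3.5 Topological FF Superfluids at Weak Coupling

We now prove Result II. Since stability is an open condition, we first set $h_x=0$. We work on a large $N\times N$ torus. The change of boundary conditions and the replacement of momentum sums by integrals cost $O(N)$ at fixed $U$. All other constants in this section are independent of $U$ and of $\mu\in I$, and $\asymp$ means equality up to such constants.

#### 3.5.1 Uniform solution

The quasiparticle energies obey

$$E_\pm^2=\xi^2+\varepsilon^2+\Delta_0^2\pm2\sqrt{\varepsilon^2\xi^2+h_z^2\Delta_0^2}. \tag{18}$$

On the Fermi surface, $\partial E_-^2/\partial\Delta_0^2\to1-h_z^2/\varepsilon^2>0$ as $\Delta_0\to0$. Hence $E_-\asymp|\xi_-|+\Delta_0$. For small $U$ the gap equation therefore has a solution with

$$\int\frac{d^2k}{E_-}\asymp\ln\frac1{\Delta_0}\asymp\frac1U.$$

The quantity $\xi^2+\Delta_0^2-h_z^2$ is negative at $\mathbf k=0$ and positive at the other three time-reversal invariant momenta. By the Pfaffian criterion [22], the Chern number is odd.

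In the window (2), $\xi>0$, so the two middle BdG bands are separated from the outer ones. Let $P$ be their projection and $P_0$ its value at $\Delta_0=0$. The Schrieffer-Wolff rotation [23], defined by $e^{2A}=(2P_0-1)(2P-1)$, maps $P$ to $P_0$. In Nambu space, $A$ has a diagonal part $A_d=O(\Delta_0^2)$ and an upper right block $\Delta_0A_1$, with $A_1(\mathbf k)$ bounded and analytic. For arbitrary $|\Delta_j|\le U$, set

$$A[\Delta]=A_d+\begin{pmatrix}0&\Delta A_1\\-A_1^\dagger\Delta^*&0\end{pmatrix},\qquad \tilde H=e^{A[\Delta]}H_B[\Delta]e^{-A[\Delta]}.$$

Then $\tilde H$ is a convergent power series in $\Delta$ and $\Delta^*$ with exponentially decaying coefficients, uniformly in $U$. It is covariant under translations, constant phase changes, and rotation by $\pi$.

At $\Delta=\Delta_0$, it consists of two traceless $2\times2$ blocks. Therefore $\Lambda=|\tilde H[\Delta_0]|=E_-P_0+E_+(1-P_0)$ commutes with $\tau_z$. We have the identity

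$$8\Omega=\Phi+\mathcal G-\operatorname{Tr}\Lambda, \tag{19}$$

where

$$\Phi=\frac{8\|\Delta\|^2}{U}-\operatorname{Tr}\Lambda^{-1}\tilde H^2,\qquad \mathcal G=\operatorname{Tr}\Lambda^{-1}(|\tilde H|-\Lambda)^2\ge0.$$

#### 3.5.2 Cost of gradients

Put $f_j=|\Delta_j|^2-\Delta_0^2$. For a kernel $Y$, define $\|Y\|_\bullet=\sum_l(\sum_j|Y_{j,j+l}|^2)^{1/2}$. The kernel of $\Lambda^{-1}$ is bounded by $C/U$, so $\operatorname{Tr}\Lambda^{-1}Y^2\le C\|Y\|_\bullet^2/U$ for Hermitian $Y$.

In each term of degree $2n+1\ge3$ in the upper right block of $\tilde H$, replace the product of pairing fields by $\Delta_0^{2n}\Delta_j$, where $j$ is the row index. Together with the linear term and the adjoint, this defines an operator $\mathcal J$ linear in $\Delta$ and $\Delta^*$. It differs from the off-diagonal part $\tilde H_o$ by

$$\|\tilde H_o-\mathcal J\|_\bullet\le C(U\|f\|+U^2\|\nabla\Delta\|).$$

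By Eq. (18), the particle-hole matrix element of $\mathcal J$ within the middle bands, per unit $\Delta_{\mathbf q}$, is bounded away from zero near the Fermi surface for small $q$. Write $\operatorname{Tr}\Lambda^{-1}\mathcal J^2=\sum_{\mathbf q}p(\mathbf q)|\Delta_{\mathbf q}|^2$. Then $p(0)\asymp1/U$. Since $p$ is even, $|p(\mathbf q)-p(0)|\le Cq^2/U$.

The other quadratic terms of $\Phi$ have symbol $\text{const}+O(q^2)$, because $\Lambda^{-1}\tilde H[0]$ is bounded. In the terms of degree four and higher, move all fields to one site. By the rotation symmetry, the first differences combine into second differences, and summation by parts bounds the error by $CU\|\nabla\Delta\|^2$.

We then expand in $f$. The total coefficient of $\sum_jf_j$ vanishes, since both $\Omega$ and $\mathcal G$ are stationary at $\Delta_0$. Thus

$$\Phi[\Delta]-\Phi[\Delta_0]\ge\sum_{\mathbf q}[p(0)-p(\mathbf q)]|\Delta_{\mathbf q}|^2-C\|\nabla\Delta\|^2-\frac CU\|f\|^2. \tag{20}$$

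Next write $\operatorname{Tr}|\tilde H|=\operatorname{Tr}\tilde H\operatorname{sgn}\tilde H$ and complete the square in a common eigenbasis of $\Lambda$ and $\tau_z$. This gives

$$\mathcal G\ge\mathcal D(\tilde H),\qquad \mathcal D(Y)=\sum_{ab}\frac{(\Lambda_a-\Lambda_b)^2\,|Y_{ab}|^2}{2\Lambda_a\Lambda_b(\Lambda_a+\Lambda_b)}\le\operatorname{Tr}\Lambda^{-1}Y^2.$$

Dropping the diagonal Nambu blocks and using Young's inequality, we find

$$\mathcal G\ge(1-U)\,\mathcal D(\mathcal J)-C(\|f\|^2+\|\nabla\Delta\|^2). \tag{21}$$

Let $D(\mathbf q)$ be the symbol of $\mathcal D(\mathcal J)$. For small $q$, keep only the momenta with $\Delta_0\le\xi_-\le2\Delta_0+q$ near an arc of the Fermi surface where $\mathbf v\cdot\mathbf q\ge cq$. There $E_-(\mathbf k+\mathbf q)-E_-(\mathbf k)\ge cq$. For $q\le q_0$ and small $U$, it follows that

$$D(\mathbf q)\ge\frac{cq^2}{(\Delta_0+q)^2}\ln\Big(2+\frac q{\Delta_0}\Big)\ge\frac{cq^2}{q_0^2U}.$$

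We fix $q_0$ so small that $D/2\ge|p(\mathbf q)-p(0)|+q^2/U$ in this range.

For $q\ge q_0$ we use

$$p(\mathbf q)-D(\mathbf q)\le C\int\frac{d^2k}{E_-(\mathbf k)+E_-(\mathbf k+\mathbf q)}=o(1/U).$$

To see the last estimate, fix $\lambda>0$. The integral is at most $C/\lambda$ plus $C/U$ times the length of the part of the Fermi surface where $|\xi_-(\mathbf k+\mathbf q)|\le C\lambda$. The analytic Fermi curve meets each nonzero translate at finitely many points. That length therefore tends to zero with $\lambda$, uniformly for $q\ge q_0$ by compactness.

In both ranges, $p(0)-p(\mathbf q)+(1-\delta)D(\mathbf q)\ge cq^2/U$ for a small fixed $\delta$. Equations (19)–(21) give

$$\Omega[\Delta]-\Omega[\Delta_0]\ge c\Big(\mathcal G+\frac{\|\nabla\Delta\|^2}{U}\Big)-\frac CU\|f\|^2. \tag{22}$$

#### 3.5.3 Cost of amplitude variations

Let $\Pi$ project onto the lower particle band in the shell $|\xi_-|\le\lambda$, now with $\lambda=U^{3/4}$, and put $T=\Pi f\Pi$. The Hilbert-Schmidt norm of $T$ is at most $C\lambda^{1/2}\|f\|$. The operator norms of $\tilde H\Pi$ and $\Lambda\Pi$ are $O(\lambda)$. With $Y=|\tilde H|-\Lambda$ we have $\tilde H^2-\Lambda^2=Y|\tilde H|+\Lambda Y$, so the Cauchy-Schwarz inequality gives

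$$|\operatorname{Tr}T(\tilde H^2-\Lambda^2)|\le C\lambda^2\|f\|\,\mathcal G^{1/2}.$$

On the other hand, the particle block of $\tilde H^2-\Lambda^2$ equals $f\,\Theta(\mathbf k)+Y'$. Here $\Theta$ is its derivative with respect to a constant $|\Delta|^2$, and $\|Y'\|_\bullet\le C(U\|\nabla\Delta\|+U^2\|f\|)$. By first order perturbation theory, the lower band element of $\Theta$ is $\partial E_-^2/\partial\Delta_0^2$, which is at least $c$ on the shell.

The shell differs from its translate by $\mathbf q$ in an area $O(q)$. Therefore

$$\operatorname{Re}\operatorname{Tr}Tf\Theta\ge\sum_{\mathbf q}(c\lambda-Cq)|f_{\mathbf q}|^2\ge c\lambda\|f\|^2-CU\|f\|\,\|\nabla\Delta\|.$$

Each diagonal $T_{j,j+l}$ has $\ell^2$ norm at most $C\lambda\|f\|$, so $|\operatorname{Tr}TY'|\le C\lambda\|f\|\,\|Y'\|_\bullet$. Combining the three estimates yields

$$\|f\|^2\le CU^{3/2}\Big(\mathcal G+\frac{\|\nabla\Delta\|^2}{U}\Big). \tag{23}$$

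For small $U$, the negative term in Eq. (22) is thus absorbed, and $\Omega[\Delta]-\Omega[\Delta_0]\ge c(\|f\|^2+\|\nabla\Delta\|^2)$. The right side is at least $c\Delta_0^2\|\eta\|^2$, which proves Eq. (6). By openness and the compactness of $I$, all $\mu\in I$ remain stable and topological for small $h_x$.

#### 3.5.4 Pair momentum

Since $H_s(k_x,k_y)^*=H_s(-k_x,k_y)$, the energy is even in $Q_x$, and uniqueness gives $Q_x=0$. Order the BdG eigenvalues as $E_1\le\dots\le E_4$. In a gapped state, $\operatorname{tr}|H_B|=(E_4-E_1)+(E_3-E_2)$. Rotation by $\pi$ and particle-hole symmetry make both differences even under $(Q_y,h_x)\to-(Q_y,h_x)$.

The functions $E_4-E_1$ and $(E_3-E_2)^2$ are analytic in $Q_y$, $h_x$ and $\Delta_0^2$. At $\Delta_0=0$ they equal $2\bar\xi_+$ and $4\bar\xi_-^2$, where

$$\bar\xi_\pm=\tfrac12\big[\xi_\pm(\mathbf k+\mathbf Q/2)+\xi_\pm(-\mathbf k+\mathbf Q/2)\big].$$

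Any second derivative of $E_3-E_2$ in $(Q_y,h_x)$ at the origin is therefore $[2\xi_-\partial^2\bar\xi_-+O(\Delta_0^2)]/E_-$. It converges boundedly to $2\operatorname{sgn}(\xi_-)\,\partial^2\bar\xi_-$ as $U\to0$. The zone integral of $\bar\xi_++\bar\xi_-$ is constant, so

$$\partial^2e\longrightarrow\int_{\xi_-<0}\frac{d^2k}{(2\pi)^2}\,\partial^2\bar\xi_-.$$

Now $\partial Q_y/\partial h_x=-e_{Q_yh_x}/e_{Q_yQ_y}$. Gauss's theorem and $\partial_{h_x}\xi_-=\alpha v_y/(2t\varepsilon-\alpha^2\cos k_y)$ give Eq. (3).

The right side of Eq. (3) is analytic in $\mu$ throughout the window (2). Its magnitude is strictly less than $2|\alpha|/(2th_z-\alpha^2)$ and tends to that value at the band bottom. It is therefore not constant on $I$.

For small $U$, and then for small $h_x\ne0$, the function $Q_y(\mu)$ takes different values at two points of $I$. It is analytic, so its derivative has only finitely many zeros there. This proves Result II.

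### 3.6 Vortex Pattern as an Experimental Signal

For a harmonic trap, $\mu=\mu_0-V_0|X|^2$. In polar coordinates $(\varrho,\varphi)$ of the $X$ plane, $\nabla\times\mathbf Q=\cos\varphi\;dQ_y/d\varrho$. If $\mathcal A$ is a central disc of radius $\varrho_1$, Eq. (9) becomes

$$N_M\ge\frac{2L}{\pi}\int_0^{\varrho_1}\varrho\,\Big|\frac{dQ_y}{d\varrho}\Big|\,d\varrho-o(L). \tag{24}$$

By Eq. (8), the mean vorticity has opposite signs in the halves $x>0$ and $x<0$, and it reverses when $h_x$ is reversed. It vanishes for zero momentum pairing. Imaging the vortices thus probes how the FF momentum varies with density.

## 4. Conclusion

We have shown that a smooth trap forces a 2D topological FF superfluid to contain Majorana fermions in its bulk. Their number grows at least linearly with the size of the cloud, with the explicit coefficient in Eq. (9). The trapped ground state is locally an FF state, but it is threaded by vortices. These put states at the center of the quasiparticle gap even where every local chemical potential belongs to a gapped phase.

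The results concern zero temperature mean-field theory in the pairing channel, as in Ref. [6]. They are asymptotic in $L$ and give no estimate of the size at which the first vortex appears. Outside the regime of Result II, the stability condition (6) remains a hypothesis. Gapless FF phases and three-dimensional Weyl phases lack the gap used here and require a different analysis.
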